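\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{SEPARABILITY, BOUND ENTANGLEMENT\\ AND NON-TRIVIAL TOPOLOGIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mixed Gaussian states that extend the coherent states of the Torus and
of the M\"obius strip. For two particles on M\"obius we derive a necessary and
sufficient condition for separability, and we give explicit states that have negative
partial transpose and cannot be distilled from any number of copies. On
Torus-M\"obius we construct states with positive partial transpose whose Schmidt number
is the denominator of a coupling constant, and is infinite if the coupling is
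irrational. Both kinds of bound entanglement are impossible for Gaussian states of the
same numbers of oscillators.
\end{abstract}

\section{Introduction}

Periodic coordinates carry quantum information in the orbital angular momentum of
photons \cite{mair}, and also in superconducting circuits, molecules and trapped ions
\cite{xu}. Their conjugate momenta are discrete. One may ask whether this only
changes some formulas in the theory of entanglement or changes its conclusions.
We address the question for the Torus and the M\"obius strip.

Coherent states are available for the circle \cite{krp}, the Torus \cite{kr} and the
M\"obius strip \cite{cl}. Prud\^encio and Cirilo-Lombardo \cite{source} used them to
build entangled states on Torus, M\"obius and Torus-M\"obius, and related the first
to photon pairs entangled in orbital angular momentum. Each of their states is a sum
of two product vectors. The ratios they propose as measures depend only on
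one-particle reduced states, so they cannot decide whether a mixed state is separable.
Later works treat entangled coherent states on the circle and the cylinder \cite{cs}
and the action of the Clifford group on rotor coherent states \cite{xu}.

For oscillators, the entanglement of mixed Gaussian states is governed by three
theorems. They concern the partial transpose, which may be positive (PPT) or not (NPT).
A PPT state of two modes is separable \cite{simon,duan}. The same is true for one mode
against any number of modes \cite{ww}. Finally, every NPT Gaussian state can be
distilled \cite{giedke}. The proofs use symplectic normal forms, which are not
available for angles, since there is no unitary squeezing \cite{xu}. We know of no
earlier work that proves or refutes any of the three statements for angles.

Outside the Gaussian class, much is known about entanglement that cannot be distilled,
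called bound entanglement \cite{hhh}. There are PPT entangled states of two oscillators
\cite{hl,svl}. In finite dimension there are PPT states of large Schmidt number
\cite{huber,jl}, and growing lower bounds are also known for many copies of a four-mode
Gaussian state \cite{liu}. Horodecki, Cirac and Lewenstein \cite{hcl} asked for bound
entanglement in which vectors of infinite Schmidt rank are unavoidable, and suggested
looking at Gaussian states. Direct sums of finite-dimensional examples do not have this
property. Very recently Faisal \cite{faisal} proved that NPT bound entangled states exist
in finite dimension, and Blakaj \emph{et al.} \cite{blakaj}, building also on
\cite{openai}, placed such a state in a convex family that is stable under local operations.

In this paper we decide all three statements for the Gaussian states of angles, which we
call theta states. The first survives: for two particles on M\"obius, PPT is equivalent
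to separability and to one explicit inequality (Result~\ref{r1}). The third fails for the
same two particles (Result~\ref{r2}). The second fails on Torus-M\"obius, the smallest
remaining case, where PPT theta states attain every Schmidt number, including infinity in
the strong sense of \cite{hcl} (Result~\ref{r3}). Result~\ref{r2} uses a theorem of the
preprints \cite{faisal,blakaj}, which we state in Section~\ref{s:npt}. The other two
results are independent of it.

\section{States on a torus and local operators}

A system with $n$ angles has the Hilbert space $\ell^2(\Z^n)$, with basis $|j\rangle$ and
angular momenta $J_k|j\rangle=j_k|j\rangle$. A particle on the Torus has $n=2$. In the
model of the M\"obius strip of \cite{cl,source}, the constraint $\theta=(\varphi+\pi)/2$
leaves one angle, and $n=1$. Sectors with half-integer momenta are brought to this form
by shifting the labels, which affects nothing below. We use no other property of the
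strip, so our statements about it hold for a circle as well.

For two particles we write $j=(x,y)$, where $x$ collects the momenta of the first particle
and $y$ those of the second. A state has the kernel
$\rho(j,j')=\langle j|\rho|j'\rangle$ and the partial transpose
\begin{equation}
\rho^\Gamma(x,y;x',y')=\rho(x,y';x',y).
\end{equation}
A kernel is positive if all its finite principal submatrices are positive semidefinite.
Multiplication by $w(j)\overline{w(j')}$, with $w$ nowhere zero, does not affect this
property. By Schur's theorem, the entrywise product of positive kernels is positive.

The Schmidt number \cite{th} is the least $r\le\infty$ for which
\begin{equation}\label{dec}
\rho=\int|\psi\rangle\langle\psi|\,d\mu(\psi)
\end{equation}
with a probability measure $\mu$ carried by vectors of Schmidt rank at most $r$. The states
of Schmidt number at most $r$ form the trace-norm closed convex hull of these pure
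states \cite{shirokov}. Those with $r=1$ are the separable states, and they are PPT
\cite{peres}. A state is distillable if local operations and classical communication,
applied to sufficiently many copies, give with nonzero probability two qubits arbitrarily
close to $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Every branch of such a protocol
has Kraus operators of the form $A\otimes B$. PPT states are not distillable \cite{hhh}.

\section{Coherent and theta states on Torus and M\"obius}

On both surfaces the coherent states are
\begin{equation}\label{cs}
|z\rangle=\sum_{j\in\Z^n}z_1^{-j_1}\cdots z_n^{-j_n}\,e^{-|j|^2/2}|j\rangle ,
\end{equation}
so their amplitudes are exponentials of quadratic polynomials. Let us call a
\emph{theta kernel} any kernel
\begin{equation}\label{theta}
\rho(j,j')=\exp\left(\phi(j)+\overline{\phi(j')}+j^TCj'\right),
\end{equation}
where $\phi$ is a complex polynomial of degree at most two and $C$ is Hermitian. A
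\emph{theta state} is a positive theta kernel of trace one. With real momenta in place of
integers, (\ref{theta}) is the general form of a Gaussian state of $n$ oscillators.

The class contains the states (\ref{cs}). It is preserved by the gates $e^{itJ_kJ_l}$ and
$|j\rangle\mapsto|Uj\rangle$, $U\in GL_n(\Z)$, which are the rotor Clifford gates of
\cite{xu}. It is also preserved by Gaussian averaging, as long as the trace stays finite.
Indeed, let $u$ be a centred Gaussian random vector in $\C^n=\mathbb{R}^{2n}$. The average of
$e^{u\cdot J}\rho\,e^{\bar u\cdot J}$ has the kernel
\begin{equation}\label{avg}
\rho(j,j')\,\E\, e^{u\cdot j+\bar u\cdot j'}
=\rho(j,j')\exp\left(\tfrac12\E(u\cdot j+\bar u\cdot j')^2\right).
\end{equation}
An imaginary $u_k$ of variance $c$ describes diffusion of the $k$th angle, and gives the
factor $e^{-c(j_k-j'_k)^2/2}$.

The operators $e^{u\cdot J}$ are products of local operators. Moreover, the moments
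$\E u_ku_l$ and $\E u_k\bar u_l$ are linear coordinates for the real covariance matrix of $u$,
and a mean value of $u$ adds an arbitrary linear term to $\phi$. Hence small means and
small nondegenerate covariances produce an open set of coefficients in (\ref{theta}),
arbitrarily close to those of $\rho$. Here and below the constant term is fixed by
normalization.

\section{Relation of the theta kernels and the von Neumann lattice}\label{s:pos}

Let us find which theta kernels with two angles are positive. It is enough to consider
\begin{equation}\label{kc}
\exp(j^TCj'),\qquad C=\begin{pmatrix}c_1&P\\ \bar P&c_2\end{pmatrix}.
\end{equation}
Since the momenta are integers, $P$ matters only modulo $2\pi i$. We define
\begin{equation}
[P]=\min_{m\in\Z}|P-2\pi im|
\end{equation}
and choose the representative with $|\im P|\le\pi$, for which $|P|=[P]$. If $C\ge0$, the
kernel is positive, by Schur's theorem applied to the exponential series.

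For the converse we use Perelomov's theorem \cite{perelomov} (see also \cite{bbgk}). It
states that the normalized Glauber states $|\lambda\rangle$ of an oscillator, with $\lambda$
in a lattice of $\C$ whose cell has area at most $\pi$, remain complete after any one of them
is removed.

Suppose that (\ref{kc}) is positive while the least eigenvalue of $C$ is $-\epsilon<0$. Then
\[
G(j,j')=\exp\left(j^TCj'-\tfrac12j^TCj-\tfrac12j'^TCj'\right)
\]
is positive and has unit diagonal. By Poisson summation, the Fourier series with
coefficients $e^{-\epsilon|k|^2/2}$ is bounded below by some $\delta>0$. So
$e^{-\epsilon|j-j'|^2/2}-\delta\,\delta_{jj'}$ is a positive kernel, and so is its product
with $G$,
\begin{equation}\label{riesz}
G(j,j')\,e^{-\epsilon|j-j'|^2/2}-\delta\,\delta_{jj'} .
\end{equation}
The matrix $C+\epsilon I$ is positive and singular, so it equals $\omega\omega^\dagger$ with
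$\omega\in\C^2$. Put $\lambda_j=\omega_1j_1+\omega_2j_2$. The first term of (\ref{riesz}) is
\[
\exp\left(\lambda_j\bar\lambda_{j'}-\tfrac12|\lambda_j|^2-\tfrac12|\lambda_{j'}|^2\right)
=\langle\lambda_{j'}|\lambda_j\rangle .
\]
Therefore $\|\sum_ja_j|\lambda_j\rangle\|^2\ge\delta\sum_j|a_j|^2$ for all finite sums, and
$|\lambda_0\rangle$ is at distance at least $\sqrt\delta$ from the span of the other states.

If $\im P\ne0$, the $\lambda_j$ form a lattice of cell area
$|\im\omega_1\bar\omega_2|=|\im P|\le\pi$, and we contradict Perelomov's theorem. If
$\im P=0$, the numbers $\omega_1,\omega_2$ are linearly dependent over the reals. Then
$\inf_{j\ne0}|\lambda_j|=0$, which is again a contradiction. We conclude that
\begin{equation}\label{pos}
\text{the kernel (\ref{kc}) is positive}\iff c_1\ge0,\quad c_2\ge0,\quad [P]^2\le c_1c_2 .
\end{equation}

\section{Entangled states on Torus}

Pure states are simple. For two particles on the Torus, a Gaussian amplitude has the form
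\begin{equation}
\psi(x,y)=w_1(x)w_2(y)\,e^{x^TQy},\qquad x,y\in\Z^2,
\end{equation}
with $w_1,w_2$ nowhere zero. For each $x$, the function $y\mapsto e^{x^TQy}$ is a
homomorphism from $\Z^2$ to $\C\setminus\{0\}$, and distinct homomorphisms are linearly
independent. The Schmidt rank is thus the index in $\Z^2$ of the subgroup
$\{x:Q^Tx\in2\pi i\Z^2\}$. Every finite value occurs, whereas an entangled pure Gaussian
state of oscillators always has infinite rank.

An example of infinite rank is
\begin{equation}\label{oam}
\psi(x,y)\propto\exp\left(-\tfrac a2(|x|^2+|y|^2)-\tfrac b2|x+y|^2\right),\qquad a,b>0 .
\end{equation}
As $b\to\infty$ it tends to a multiple of $\sum_le^{-a|l|^2}|l\rangle|-l\rangle$, which has the
form of the orbital angular momentum states discussed in \cite{source}. The next section
gives the exact amount of angular noise that destroys its entanglement.

\section{Entangled states on M\"obius}

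Let us now take two particles on the M\"obius strip, so that $x,y\in\Z$. After separating
the one-particle terms of $\phi$, every theta state reads
\begin{align}
\rho(x,y;x',y')&=w_1(x)w_2(y)\,\overline{w_1(x')w_2(y')}\;K(x,y;x',y'),\nonumber\\
K&=\exp\left(c_1xx'+c_2yy'+Pxy'+\bar Px'y+Qxy+\bar Qx'y'\right).\label{two}
\end{align}
By (\ref{pos}) we have $c_1,c_2\ge0$ and $[P]^2\le c_1c_2$. The exchange of $y$ and $y'$
exchanges $P$ and $Q$ in $K$. Using (\ref{pos}) again, $\rho$ is PPT exactly when
$[Q]^2\le c_1c_2$.

Assume this inequality, and choose representatives $P,Q$ in the closed disc of radius
$\sqrt{c_1c_2}$. As for oscillators \cite{simon,ww}, we look for a Gaussian mixture of
products. Each point of a disc is the midpoint of two boundary points, so there are real
$\alpha_k,\beta_k$ with
\[
P=\frac{\sqrt{c_1c_2}}2\sum_{k=1}^2e^{i(\alpha_k-\beta_k)},\qquad
Q=\frac{\sqrt{c_1c_2}}2\sum_{k=1}^2e^{i(\alpha_k+\beta_k)} .
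\]
With independent standard real Gaussian variables $g_1,g_2$, define
\[
u=\sqrt{c_1/2}\,\sum_ke^{i\alpha_k}g_k,\qquad v=\sqrt{c_2/2}\,\sum_ke^{i\beta_k}g_k .
\]
Then $\E|u|^2=c_1$, $\E|v|^2=c_2$, $\E u\bar v=P$ and $\E uv=Q$. The identity in (\ref{avg})
gives $\rho=\E\,|f_u\rangle\langle f_u|\otimes|h_v\rangle\langle h_v|$, where
\begin{equation}
f_u(x)=w_1(x)e^{ux-\E(u^2)x^2/2},\qquad h_v(y)=w_2(y)e^{vy-\E(v^2)y^2/2}.
\end{equation}
These vectors are almost surely normalizable, since $\E\|f_u\|^2\|h_v\|^2=\Tr\rho=1$. Hence
$\rho$ is separable, and we have proved the following.

\begin{result}\label{r1}
A theta state (\ref{two}) is separable if and only if it is PPT, and this happens if and
only if
\begin{equation}\label{crit}
(\re Q)^2+\operatorname{dist}(\im Q,2\pi\Z)^2\le c_1c_2 .
\end{equation}
\end{result}

As a first consequence, let the Torus state (\ref{oam}) undergo independent diffusions, of
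variance $c_1$ in each angle of the first particle and $c_2$ in each angle of the second. The
outcome is a tensor product of two states (\ref{two}) with $P=0$ and $Q=-b$. It is entangled
exactly when $c_1c_2<b^2$.

As a second one, let a product of two M\"obius coherent states evolve by
\[
\dot\rho=ig[J_1J_2,\rho]-\frac\gamma2\sum_{k=1}^2[J_k,[J_k,\rho]],\qquad 0<\gamma<g .
\]
Here $c_1=c_2=\gamma t$, $P=0$ and $Q=igt$. The particles are entangled exactly in the intervals
\begin{equation}
\frac{2\pi m}{g-\gamma}<t<\frac{2\pi(m+1)}{g+\gamma},\qquad m=0,1,\dots,\quad(2m+1)\gamma<g .
\end{equation}
In particular they are separable for all $t\ge\pi/\gamma$, however strong the coupling. With
real momenta the condition for entanglement would be $gt>\gamma t$, which holds for all $t>0$.

\section{Bound entangled states on M\"obius}\label{s:npt}

We now show that a violation of (\ref{crit}) does not guarantee distillability. Let $s>0$ and
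$q=e^{-s/2}$. We take the one-angle version of (\ref{oam}), apply $e^{i\pi J_1J_2}$, and let
the angles diffuse with variances $2s$ and $5s$:
\begin{align}
\psi_s(x,y)&=\mathcal N\,(-1)^{xy}\,q^{\,x^2+y^2+3(x+y)^2},\nonumber\\
\rho_s(x,y;x',y')&=\psi_s(x,y)\,\psi_s(x',y')\,q^{\,2(x-x')^2+5(y-y')^2}.\label{npt}
\end{align}
Here $\mathcal N>0$ normalizes $\psi_s$. We have $c_1c_2=10s^2$ and $Q=-3s+i\pi$. By
Result~\ref{r1}, $\rho_s$ is separable for $s\ge\pi$ and NPT for $s<\pi$.

We need the following theorem, which is Proposition~2.3 and Theorem~1.1 of \cite{blakaj}
written for unnormalized operators, and which rests on the certificate of \cite{faisal}.
For each finite-dimensional bipartite system there is a closed convex cone $\mathcal Z$ of
positive operators, with these properties.
\begin{itemize}
\item[(Z1)] $\mathcal Z$ contains the separable operators. If $\Omega\in\mathcal Z$, then
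$(A\otimes B)\Omega(A\otimes B)^\dagger\in\mathcal Z$ for all rectangular matrices $A,B$.
\item[(Z2)] $\mathcal Z$ contains $23I-3\mathbb S$, where $\mathbb S$ is the swap on
$\C^8\otimes\C^8$.
\item[(Z3)] If $\Omega\in\mathcal Z$, $n\ge1$, and
$\tau=(A\otimes B)\Omega^{\otimes n}(A\otimes B)^\dagger$ acts on two qubits, then
\begin{equation}\label{fid}
\langle\Phi^+|\tau|\Phi^+\rangle\le\frac{1+\sqrt2}4\,\Tr\tau .
\end{equation}
\end{itemize}
We will write $\rho_s$ as a separable operator plus a lattice of locally filtered copies of
the operator in (Z2).

The first step is to pass to Fourier series. For $k=(\xi,\eta)\in\Z^2$ put
\[
\nu(k)=2\xi^2-6\xi\eta+5\eta^2,\qquad \chi(k)=(-1)^{\xi\eta+\xi+\eta},
\]
and let $D(x,y)=(-1)^{x+y}\psi_s(x,y)$. For $k=j-j'$ we have $xy'+x'y=xy+x'y'-\xi\eta$, and
therefore
\begin{equation}
\rho_s^\Gamma(j,j')=D(j)\,g(j-j')\,D(j'),\qquad g(k)=\chi(k)\,q^{\nu(k)} .
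\end{equation}
Given a real Fourier series $\hat h(\varphi)=\sum_kh(k)e^{ik\cdot\varphi}$, let $T_h$ be the
kernel whose partial transpose is $D(j)h(j-j')D(j')$. We call $\hat h$ \emph{admissible} if the
restriction of $T_h$ to every box $|x|,|y|\le L$ belongs to $\mathcal Z$. Admissible series
form a convex cone, closed under convergence of the coefficients. Nonnegative constants are
admissible, because their kernels are diagonal. Our aim is to show that $\hat g$ is admissible.

The second step is to produce admissible series along one direction $k=(\xi,\eta)\ne0$. Define
\[
\beta_\ell(k)=2\sum_{m=1}^{\ell}q^{\,6\xi\eta m^2}\quad\text{if }\xi\eta\ne0,\qquad
\beta_\ell(k)=0\quad\text{if }\xi\eta=0 .
\]
Suppose that $\xi\eta\neq0$, and fix a base point $j=(x,y)$. The number
$|D(x+m\xi,y+m'\eta)|$ is the product of a function of $m$, a function of $m'$ and
$q^{-3\xi\eta(m-m')^2}$. So there are real $a_m,b_m$, $0\le m\le\ell$, such that
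\begin{equation}\label{ab}
a_mb_m=D(j+mk),\qquad a_m^2b_{m'}^2=q^{\,6\xi\eta(m-m')^2}D(x+m\xi,y+m'\eta)^2 .
\end{equation}
Define $A_j|m\rangle=a_m|x+m\xi\rangle$ and $B_j|m\rangle=b_m|y+m\eta\rangle$. These maps are
real, so conjugation by $A_j\otimes B_j$ commutes with partial transposition. Let
$\Omega\in\mathcal Z$ satisfy
\begin{equation}\label{om}
\Omega^\Gamma=\sum_{m,m'}H_{mm'}|mm\rangle\langle m'm'|
+\sum_{m\ne m'}d_m|mm'\rangle\langle mm'|,\qquad d_m\ge0 .
\end{equation}
By (\ref{ab}), the sum of $(A_j\otimes B_j)\Omega(A_j\otimes B_j)^\dagger$ over $j\in\Z^2$
equals $T_h$, with
\begin{equation}\label{line}
\hat h(\varphi)=\sum_{m,m'}H_{mm'}e^{i(m-m')k\cdot\varphi}
+\sum_{m\ne m'}d_m\,q^{\,6\xi\eta(m-m')^2}.
\end{equation}
Only finitely many $j$ contribute in each box, so $\hat h$ is admissible by (Z1). The last
sum in (\ref{line}) is a constant, and is at most $\beta_\ell(k)\sum_md_m$.

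We use two choices of $\Omega$. Let $f\ge0$ be a trigonometric polynomial of degree at most
$\ell$ and mean value $f_0$. By the Fej\'er--Riesz theorem,
$f(t)=|\sum_{m=0}^\ell v_me^{imt}|^2$ with $\sum|v_m|^2=f_0$. Average the projector on
\[
\Big(\sum_mv_me^{i\theta_m}|m\rangle\Big)\otimes\Big(\sum_me^{i\theta_m}|m\rangle\Big)
\]
over independent uniform phases $\theta_m$, a standard device \cite{jm}. The average is separable
and has the form (\ref{om}), with $H_{mm'}=v_m\bar v_{m'}$ and $d_m=|v_m|^2$. Hence
\begin{equation}\label{adm1}
f(k\cdot\varphi)+f_0\,\beta_\ell(k)\quad\text{is admissible.}
\end{equation}
This is also true when $\xi\eta=0$. In that case the vectors $\sum_mv_mD(j+mk)|j+mk\rangle$ are
already products, and the sum of their projectors over $j$ is the required partial transpose.

The other choice is $\Omega=(23I-3\mathbb S)/8$, for which $H_{mm'}=(23\delta_{mm'}-3)/8$ and
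$d_m=23/8$. For $\xi\eta\ne0$ it shows that
\begin{equation}\label{adm2}
w(k\cdot\varphi)+23\,\beta_7(k)\quad\text{is admissible},\qquad
w(t)=23-\frac38\Big|\sum_{m=0}^7e^{imt}\Big|^2 .
\end{equation}
This function takes the negative value $w(0)=-1$. Since $1-\cos mt\le m^2(1-\cos t)$ and
$\sum_{m,m'=0}^7(m-m')^2=672$, we have
\begin{equation}\label{wb}
0\le w(t)+1\le252\,(1-\cos t).
\end{equation}

The third step is to decompose $\hat g$. From now on let $3.14\le s<\pi$, so that
$0.2078<q<0.20805$. The vectors $k_1=(1,1)$ and $k_2=(2,1)$ form a basis of $\Z^2$, and
$\nu(m_1k_1+m_2k_2)=m_1^2+m_2^2$. Also $\chi(k_i)=-1$ and $\chi(2k_i)=1$. Let $R$ be the set of
$k$ other than $0,\pm k_i,\pm2k_i$, and put
\[
f(t)=2q(1-\cos t)-2q^4(1-\cos2t),\qquad \kappa=1-4q+4q^4-\sum_{k\in R}q^{\nu(k)} .
\]
With $\epsilon=1.5\times10^{-3}$ and $\tilde f=f-\epsilon(w+1)$, we have the identity
\begin{align}
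\hat g(\varphi)={}&(\kappa+\epsilon)+\epsilon\,w(k_1\cdot\varphi)+\tilde f(k_1\cdot\varphi)
+f(k_2\cdot\varphi)\nonumber\\
&+\sum_{k\in R}q^{\nu(k)}\left(1+\chi(k)\cos k\cdot\varphi\right).\label{split}
\end{align}
Now $f(t)\ge(2q-8q^4)(1-\cos t)\ge0.4\,(1-\cos t)$, while $252\epsilon=0.378$. By (\ref{wb}),
$0\le\tilde f\le f$. Both polynomials have degree at most $7$ and mean value below $1/2$.
So each nonconstant term of (\ref{split}) becomes admissible after the constant prescribed
by (\ref{adm1}) or (\ref{adm2}) is added, and it remains to check that these constants add up
to less than $\kappa+\epsilon$.

We have $\beta_7(k_2)\le\beta_7(k_1)<1.7\times10^{-4}$, because $q^6<8.2\times10^{-5}$. The terms
in $w$, $\tilde f$ and $f$ together need less than
$(23\epsilon+1)\times1.7\times10^{-4}<1.8\times10^{-4}$. The terms indexed by $R$ need
\[
\sum_{k\in R}q^{\nu(k)}\beta_1(k)\le2\sum_{\xi\eta\ne0}q^{\,2\xi^2+5\eta^2}
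=8(q^2+q^8+\cdots)(q^5+q^{20}+\cdots)<1.4\times10^{-4}.
\]
On the other side,
$\sum_Rq^{\nu(k)}=4q^2+8q^5+(4q^8+4q^9+8q^{10}+\cdots)$. The omitted terms have
$\nu\ge13$, and each value $\nu$ is taken at most $4\nu$ times, so the bracket is below
$2\times10^{-5}$. Since $\kappa$ decreases with $q$ in our range, evaluation at $q=0.20805$ gives
\[
\kappa>1-0.8322+0.00749-0.17314-0.00312-0.00002>-10^{-3}.
\]
Thus $\kappa+\epsilon>5\times10^{-4}$, while less than $3.2\times10^{-4}$ is needed. The series
$\hat g$ is admissible.

It follows that the restriction of $\rho_s$ to every box lies in $\mathcal Z$ and obeys
(\ref{fid}). These restrictions converge to $\rho_s$ in trace norm. So (\ref{fid}) holds for
$\rho_s$ itself, for every $n$ and all bounded $A,B$, and then for sums over Kraus operators.

The same conclusion holds for the Gaussian averages (\ref{avg}) of $\rho_s$, because
$\mathcal Z$ is closed, convex and invariant under local operators. If the mean and covariance
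are small, the average has finite trace and still violates (\ref{crit}). We arrive at the
following.

\begin{result}\label{r2}
For $3.14\le s<\pi$, the theta state (\ref{npt}) is NPT and is not distillable. Every two-qubit
state obtained from any number of its copies by local operations, classical communication and
postselection has Bell fidelity at most $(1+\sqrt2)/4$. The same is true on a nonempty open
set of theta states of two particles on M\"obius.
\end{result}

With real momenta, (\ref{npt}) is a two-mode Gaussian state of oscillators. For $s<\pi$ it is
NPT and hence distillable \cite{giedke}. Restricting its momenta to the integers keeps it NPT
and, in the above interval, makes distillation impossible.

\section{Entangled states on Torus-M\"obius}

Finally we place one particle on M\"obius, with momentum $x$, and one on the Torus, with
momenta $y=(y_1,y_2)$. For a real $\alpha$ and $s>2\pi(1+\alpha^2)$, define
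\begin{gather}
z_j=\alpha x+y_1+iy_2,\qquad w(j)=\mathcal N\,e^{-s|j|^2/2}\,e^{-2\pi i\alpha xy_2},\nonumber\\
\varrho_\alpha(j,j')=w(j)\,\overline{w(j')}\,\exp\left(\tfrac\pi2(z_j+\bar z_{j'})^2\right).
\label{ppt}
\end{gather}
The condition on $s$ makes the diagonal summable, and $\mathcal N>0$ normalizes the trace. We
will compute the Schmidt number of this state for every $\alpha$.

With a standard real Gaussian variable $u$ we have
\begin{equation}\label{mix}
\varrho_\alpha=\E\,|\psi_u\rangle\langle\psi_u|,\qquad \psi_u(j)=w(j)\,e^{\sqrt\pi\,uz_j}.
\end{equation}
So $\varrho_\alpha$ is a theta state. It is a mixture of products of squeezed coherent states,
acted on by the coupling $\exp(-2\pi i\alpha J_xJ_{y_2})$. If $\alpha=p/N$ in lowest terms, the
phase $e^{-2\pi i\alpha xy_2}$ depends on $x$ only modulo $N$. Then every $\psi_u$ has Schmidt
rank at most $N$, and the Schmidt number is at most $N$.

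Expanding (\ref{ppt}), we find that $\varrho_\alpha(j,j')$ is
$\mathcal N^2e^{-s(|j|^2+|j'|^2)/2}$ times
\begin{align}
&\exp\left(\tfrac\pi2\left(\alpha(x+x')+y_1+y_1'\right)^2-\tfrac\pi2(y_2-y_2')^2
-i\pi\alpha(x-x')(y_2+y_2')\right)\nonumber\\
&\qquad\times\exp\left(i\pi(y_1+y_1')(y_2-y_2')\right).
\end{align}
The exchange of $y$ and $y'$ leaves the first line unchanged and conjugates the second. For
integer momenta the second line is $\pm1$. Consequently
$\varrho_\alpha^\Gamma=\varrho_\alpha$, and the state is PPT.

For the lower bound we adapt the range criterion \cite{ph} to continuous decompositions. Take
any decomposition (\ref{dec}) of $\varrho_\alpha$. We have
\[
e^{\pi(z+\bar z')^2/2}=\sum_{m\ge0}e_m(z)\overline{e_m(z')},\qquad
e_m(z)=e^{\pi z^2/2}\frac{(\sqrt\pi z)^m}{\sqrt{m!}} .
\]
Thus the sequences $(e_m(z_j))_m\in\ell^2$ have the same Gram matrix as the functions
$\psi\mapsto\psi(j)/w(j)$ in $L^2(\mu)$, and some contraction $V:\ell^2\to L^2(\mu)$ maps the
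former to the latter. Let $a_m$ be the image of the $m$th basis vector. Since $\|a_m\|\le1$, the
sum $\sum_m|a_m(\psi)|^2/(m+1)^2$ is finite for almost every $\psi$. By the Cauchy--Schwarz
inequality, $F=\sum_ma_m(\psi)e_m$ is then entire and
\begin{equation}\label{growth}
|F(z)|\le c\,(1+|z|)^2\,e^{\pi(\re z)^2}.
\end{equation}
The letter $c$ denotes positive constants, which may depend on $\psi$ and change from line to
line. At each of the countably many points $z_j$, the series also converges in $L^2(\mu)$ to
$\psi(j)/w(j)$. Hence $\psi(j)=w(j)F(z_j)$ for all $j$ and almost every $\psi$. The Schmidt rank
of such a vector is the rank of the matrix
\begin{equation}
M(x,\lambda)=e^{-2\pi i\alpha x\im\lambda}\,F(\alpha x+\lambda),\qquad
x\in\Z,\quad\lambda\in\Lambda=\Z+i\Z .
\end{equation}
Suppose that this rank is a finite number $r\ge1$. We claim that $r\alpha$ is an integer, and
we may assume $\alpha\notin\Z$.

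Choose rows $x_a$ and columns $\lambda_b$, $1\le a,b\le r$, with nonzero minor, and define the
entire function
\[
W(z)=\det\left[e^{-2\pi i\alpha x_a\im\lambda_b}F(z+\alpha x_a+\lambda_b)\right]_{a,b},
\qquad W(0)\ne0 .
\]
Since $M$ is a sum of $r$ products, $\det[M(x_a+x,\lambda_b+\lambda)]$ is a function of $x$ times
a function of $\lambda$. Taking the phases out of its rows and columns, we obtain
\[
W(\alpha x+\lambda)=e^{2\pi ir\alpha x\im\lambda}f_1(x)f_2(\lambda)
\]
for some $f_1,f_2$. As a consequence, for $\omega\in\{1,i\}$,
\begin{equation}\label{fe}
W(z+\alpha+\omega)\,W(z)=e^{2\pi ir\alpha\im\omega}\,W(z+\alpha)\,W(z+\omega)
\end{equation}
at all points $z$ of $\Lambda'=\alpha\Z+\Lambda$. We next show that (\ref{fe}) holds on all of
$\C$ and that $W$ has exponential type, that is, $|W(z)|\le ce^{c|z|}$. By Jensen's formula, a
nonzero entire function of exponential type has $O(t)$ zeros in the disc of radius $t$, so it
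cannot vanish on a translate of $\Lambda$.

Let $\alpha$ be irrational. Then $\Lambda'$ has accumulation points, and (\ref{fe}) holds
everywhere. So $\log|W(z+\alpha)/W(z)|$ is $\Lambda$-periodic, and it is locally integrable. If
$U(z)$ is the mean of $\log|W|$ over the unit disc centred at $z$, it follows that
$U(z+\alpha)-U(z)$ is bounded. By (\ref{growth}), $U(z)\le c(1+|z|)$ in the strip
$|\re z|\le|\alpha|$. Steps of length $|\alpha|$ extend a bound of this form to the plane. Since
$\log|W|$ is subharmonic, $\log|W|\le U$, and $W$ has exponential type.

Let now $\alpha=p/N$ with $N\ge2$, so that $\Lambda'=N^{-1}\Z+i\Z$. The columns of $M$ span an
$r$-dimensional space of functions of $x$, on which $\|f\|=\max_a|f(x_a)|$ is a norm. We have
$M(x+N,\lambda)=M(x,\lambda+p)$, so the shift by $N$ is an invertible linear map of this space.
Its elements therefore satisfy $|f(x)|\le ce^{c|x|}\|f\|$. Every $\gamma\in\Lambda'$ can be
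written as $\alpha x+\lambda$ with $0\le\re\lambda<|p|$. For such $\lambda$, (\ref{growth}) gives
$\|M(\cdot,\lambda)\|\le c(1+|\im\lambda|)^2$. Hence
\begin{equation}\label{onlat}
|F(\gamma)|\le c\,e^{c|\gamma|},\qquad\gamma\in\Lambda' .
\end{equation}
We extend this bound by Lagrange interpolation, as in the classical theory of entire functions
bounded on a lattice \cite{iyer,pfluger}. Let $\Theta_1(\zeta|\tau)$ be the Jacobi theta function
with simple zeros at $\Z+\tau\Z$. The function
$|\Theta_1(\zeta|\tau)|e^{-\pi(\im\zeta)^2/\im\tau}$ is doubly periodic. So
$\sigma(z)=e^{3\pi z^2/2}\Theta_1(Nz|iN)$ has simple zeros exactly on $\Lambda'$, and $|\sigma(z)|$
is a $\Lambda'$-periodic function times
\[
\exp\left(\tfrac{3\pi}2(\re z)^2+\pi\left(N-\tfrac32\right)(\im z)^2\right)
\ge\exp\left(\pi(\re z)^2+\tfrac\pi2|z|^2\right).
\]
In particular $|\sigma'(\gamma)|\ge|\sigma'(0)|e^{\pi|\gamma|^2/2}$ on $\Lambda'$. Fix
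$\gamma_0\in\Lambda'$. By (\ref{growth}), $F(\zeta+\gamma_0)/\sigma(\zeta)$ decays faster than any
power on large, nearly square rectangles centred at $0$ whose sides run halfway between lattice
lines. The residue theorem gives
\[
F(z+\gamma_0)=\sum_{\gamma\in\Lambda'}\frac{F(\gamma+\gamma_0)}{\sigma'(\gamma)}\,
\frac{\sigma(z)}{z-\gamma}.
\]
For $z$ in a fixed cell of $\Lambda'$, the last fraction is bounded uniformly in $\gamma$. With
(\ref{onlat}) we get $|F(z+\gamma_0)|\le ce^{c|\gamma_0|}$. Thus $F$ has exponential type, and so
does $W$. The difference of the two sides of (\ref{fe}) has exponential type and vanishes on
$\Lambda$, so it vanishes identically.

In both cases the meromorphic function $Y(z)=W(z+\alpha)/W(z)$ satisfies
\begin{equation}
Y(z+1)=Y(z),\qquad Y(z+i)=e^{2\pi ir\alpha}\,Y(z).
\end{equation}
A zero or a pole of $Y$ would force $W$ to vanish on a translate of $\Lambda$, which is
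excluded. So $Y$ is entire with doubly periodic modulus, and by Liouville's theorem it is a
nonzero constant. This gives $e^{2\pi ir\alpha}=1$ and proves the claim. For $\alpha=p/N$ every
finite rank $r$ is a multiple of $N$, and for irrational $\alpha$ no finite rank is possible.

Lower bounds on the Schmidt number are stable. If it exceeds $r$, then by closedness it does so
already for the restriction to some finite box, and this persists under small changes of the
coefficients. The averages (\ref{avg}) preserve PPT and, as we saw, fill an open set. We have
proved the following.

\begin{result}\label{r3}
For every real $\alpha$, the theta state (\ref{ppt}) is PPT. If $\alpha=p/N$ in lowest terms, its
Schmidt number is exactly $N$. If $\alpha$ is irrational, almost every vector in every
decomposition (\ref{dec}) has infinite Schmidt rank. For each finite $r$, there is a nonempty open
set of theta states on Torus-M\"obius that are PPT and have Schmidt number larger than $r$.
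\end{result}

Adding an angle in a coherent state to either particle changes neither PPT nor the Schmidt
number, so these examples exist also for two particles on the Torus. Together with
Result~\ref{r1}, this shows that PPT implies separability for all theta states exactly when each
party holds a single angle.

\section{Conclusion}

We have extended the pure entangled states of Torus, M\"obius and Torus-M\"obius to a theory of
mixed Gaussian states, and compared it with the theory for oscillators. For two particles on
M\"obius, separability is decided by the inequality (\ref{crit}). It gives the exact noise
threshold of the orbital angular momentum states (\ref{oam}) and the exact times at which coupled
coherent states lose and regain their entanglement.

The discreteness of the momenta also allows two forms of bound entanglement that the
corresponding oscillators exclude. Two angles carry NPT states that cannot be distilled. Three
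angles carry PPT states of any Schmidt number, selected by the denominator of the coupling
between Torus and M\"obius.

We have not located the boundary of the distillable states on M\"obius, and the value $3.14$ in
Result~\ref{r2} is only sufficient. A complete separability criterion for three or more angles
also remains open.

\end{document}
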